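\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,float,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Quadratic Chabauty by hand]{Rational points on hyperelliptic Atkin-Lehner quotients:\\ quadratic Chabauty by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\v zaga, Chidambaram, Keller and Padurariu finished the determination of the rational points on the $64$ hyperelliptic curves $X_0(N)^*$. The heavy part of their proof is a machine computation with quadratic Chabauty on seven curves. We replace it by an argument that can be checked by hand. The main tool is a closed formula for the derivative of the quadratic Chabauty function, which removes the need for correspondences, Frobenius structures and Coleman integration between residue discs. We also exhibit most of the required exceptional points without computing $j$-invariants. This simplifies part of their proof, not all of it: their shorter computations at $26$ other levels are not redone.
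\end{abstract}
\maketitle

\section{Introduction}

Write $X_0(N)^*$ for the quotient of $X_0(N)$ by its full group of Atkin-Lehner involutions. Its non-cuspidal rational points give rise to $\Q$-curves. A rational point is \emph{exceptional} if it is neither a cusp nor a CM point.

Hasegawa \cite{Has} showed that $X_0(N)^*$ is hyperelliptic for exactly $64$ levels, of which $39$ are square-free. Bars, Gonz\'alez and Xarles \cite{BGX} listed the small rational points and their $j$-invariants for $36$ square-free levels, and proved $19$ of the lists complete. Eight more levels are settled in \cite{BBB,BDMTV,AM,BP}. The other $37$ were treated in \cite{ACKP}, with the following outcome.

\begin{theorem}[\cite{ACKP}]\label{thm:ACKP}
On every hyperelliptic $X_0(N)^*$, the known points of small height are the only rational points. For square-free $N$ they are cusps, CM points or exceptional points as tabulated in \cite[Appendix~A]{ACKP}. There is an exceptional point for each of the $32$ square-free levels other than $67$, $107$, $146$, $167$, $205$, $213$, $390$.
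\end{theorem}

Nearly all the computing in \cite{ACKP} goes into seven curves of genus $2$ and rank $2$. They take about seven hours in total, with quadratic Chabauty primes up to $79$ and sieving primes up to $18457$. Every other level takes less than a minute. We treat these seven curves with Chabauty primes $p\le7$ and sieving primes $\ell\le19$.

\begin{main}
\textup{(a)} For $N\in\{133,177,205,213,221,287,299\}$, the rational points of $X_0(N)^*$ are the cusp, the points in Table~\ref{tab:curves}, and their images under the hyperelliptic involution.

\textup{(b)} For each of the $32$ levels in Theorem~\ref{thm:ACKP}, $X_0(N)^*$ has an exceptional point.
\end{main}

\begin{remark}[Scope]
This falls short of an independent proof of all of Theorem~\ref{thm:ACKP}. For the $26$ levels in the last row of Table~\ref{tab:overview} we have no new argument, and the computations of \cite{ACKP} are still needed. Only two of those levels are square-free. We also do not recompute the table of $j$-invariants, and six cases of (b) are quoted from \cite{BGX}. The proof of the Main Theorem uses no result of \cite{ACKP}. Its arithmetic was done by hand and has not been checked by machine.
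\end{remark}

\begin{remark}[Earlier work]
Quadratic Chabauty is due to Balakrishnan and Dogra \cite{BD}. We use the Poincar\'e torsor as Edixhoven and Lido do \cite{EL}, and equations of degree at most $2$ modulo $p$ already occur in their work. For the link with logarithm functions and heights see \cite{BMS,DHS}. The differential $\omega_A$ below is the one behind the linear quadratic Chabauty method of Gajovi\'c and M\"uller \cite{GM}. Recent work extends quadratic Chabauty to further modular curves \cite{ADK,HLLMP}. Closest in spirit is Jaswal \cite{Jas}, who avoids the local height at $p$ by integrality estimates when a Mordell-Weil logarithm is divisible by $p^2$; that happens here for $N=221$. Sieving at bad primes is discussed by Bruin and Stoll \cite{BS}. Our additions are the formula in Lemma~\ref{lem:der}, the $2$-adic criterion in Proposition~\ref{prop:disc}(b), and their application.
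\end{remark}

Section~\ref{sec:methods} develops the method, Section~\ref{sec:seven} proves (a), and Section~\ref{sec:exc} proves (b). The integrals and intersection numbers are in Appendix~\ref{app}.

\section{Methods used}\label{sec:methods}

Table~\ref{tab:overview} shows where the seven curves sit in Theorem~\ref{thm:ACKP}. In its third row, $x\mapsto1+1/x$ identifies the model of level $N$ in \cite[Table~1]{BGX} with that of level $N/2$. These isomorphisms are also used in \cite{ACKP}.

\begin{table}[H]\small
\begin{tabular}{ll}\toprule
Levels & Source\\\midrule
$27$ levels & \cite{BGX,BBB,BDMTV,AM,BP}\\
$133,177,205,213,221,287,299$ & this paper\\
$134,146,206,266$ & isomorphism with level $N/2$\\
$255$, $330$ and $24$ non-squarefree levels & \cite{ACKP}, without quadratic Chabauty\\\bottomrule
\end{tabular}
\caption{The $64$ levels.}\label{tab:overview}
\end{table}

\subsection{The curves and their models}

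Let $X\colon y^2=f(x)$ be one of the curves in Table~\ref{tab:curves}, and let $J$ be its Jacobian. A bar denotes the hyperelliptic involution. The cusp $A$ is the point at infinity with $y/x^3=1$. The \emph{known points} are $A$, the points in the table, and their conjugates.

\begin{table}[H]\small
\begin{tabular}{clcl}\toprule
$N$&$f$&$(r_1,r_0)$&$B,\ C,\ D$\\\midrule
133&$x^6+4x^5-18x^4+26x^3-15x^2+2x+1$&$(-3,1)$&$(0,1),\ (1,1),\ (3/5,-83/125)$\\
177&$x^6+2x^4-6x^3+5x^2-6x+1$&$(-1,-1)$&$(0,1),\ (3/2,-17/8)$\\
205&$x^6+2x^4+10x^3+5x^2-6x+1$&$(-1,-1)$&$(0,1),\ (-2,7)$\\
213&$x^6+2x^4+2x^3-7x^2+6x-3$&$(-1,-1)$&$(1,1)$\\
221&$x^6+4x^5+2x^4+6x^3+x^2-2x+1$&$(-1,-1)$&$(0,1),\ (1/2,9/8)$\\
287&$x^6-4x^5+2x^4+6x^3-15x^2+14x-7$&$(-1,-1)$&$(-2,-9)$\\
299&$x^6-4x^5+6x^4+6x^3-7x^2-10x-3$&$(1,-1)$&$(-1/2,-1/8)$\\\bottomrule
\end{tabular}
\caption{Equations and points, from \cite[Table~1]{BGX}.}\label{tab:curves}
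\end{table}

Here $x=h_1/h_2$, where $h_1=q+O(q^3)$ and $h_2=q^2+\cdots$ span the invariant cusp forms. That space is also spanned by two conjugate newforms of level $N$, and $J(\Q)$ has rank $2$ \cite[\S1]{BGX}. The Hecke operator $T=T_2$ has characteristic polynomial $T^2-r_1T+r_0$, so it generates the ring of integers $\cO$ of $\Q(\sqrt5)$. Its eigenforms are $(x+a)\,dx/y$, with eigenvalue $a$. Hence the self-adjoint, trace-zero endomorphism $Z=r_1-2T$ acts by
\begin{equation}\label{eq:Z}
Z^*\Bigl((\alpha+\beta x)\frac{dx}y\Bigr)=\bigl((2r_0\beta-r_1\alpha)+(r_1\beta-2\alpha)x\bigr)\frac{dx}y .
\end{equation}

In each case $f\equiv h^2\pmod 4$ with $h=x^3+x+1$. The substitution $y=2y'+h$ gives a proper Weierstrass model $\cX/\Z$, smooth away from $N$. For each prime $\ell\mid N$ one checks that
\begin{equation}\label{eq:nodes}
f\equiv(x-e_1)^2(x-e_2)^2g(x)\pmod\ell,\qquad \ell^2\nmid f(e_i),
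\end{equation}
with no further repeated roots. So $\cX$ is regular with geometrically integral fibres. Therefore rational points extend to its smooth locus, and the N\'eron model $\cJ$ has connected fibres.

Since $h$ is irreducible modulo $2$, $f$ has no quadratic factor over $\Q_2$, so $J(\Q_2)[2]=0$. Odd rational torsion injects into $J(\F_2)$, which has order $9-3r_1+r_0$. Thus $J(\Q)[p]=0$ for every prime $p$ that we use.

Fix a prime $p\nmid\#\cJ(\F_p)$, possibly of bad reduction. Let $J^1\subset J(\Q_p)$ be the kernel of reduction. Let $u=(u_0,u_1)$ be the abelian logarithm for the basis $dx/y$, $x\,dx/y$. We extend it to points by $u(P)=\frac12u(P-\bar P)$. We assume that
\[
u(J(\Q))\text{ spans }p^m\Z_p^2\text{ over }\Z_p,\qquad\text{and put }U=u/p^m.
\]
As $u(J(\Q_p))\subset p\Z_p^2$, the divisors in Table~\ref{tab:div} show that this holds with $m=1$ for each pair $(N,p)$ listed there. For $N=221$ we will find $m=2$.

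\subsection{Heights and differentials of the third kind}

Take $\log p=0$. We use two standard facts.
\begin{itemize}
\item The Poincar\'e torsor extends uniquely to a biextension $\cP$ of $\cJ\times\cJ$ by $\mathbb G_m$. Disjoint degree-zero divisors $E,E'$ give an element $\langle E,E'\rangle$ of the fibre $\cP(E,E')$. If they are rational, this element is $i(E,E')$ times a $\Z$-point, where $i(E,E')=\prod_\ell\ell^{(E\cdot E')_\ell}$ is computed on $\cX$. See \cite[\S\S2,\,6]{EL}.
\item There is a locally analytic $\lambda\colon\cP(\Q_p)\to\Q_p$, additive for both partial group laws, with $\lambda(cz)=\log c+\lambda(z)$. See \cite{Zar}.
\end{itemize}

The values of $\lambda$ on $\cP(\Z)$ define a bilinear form on $J(\Q)$. Since $u$ identifies $J(\Q)\otimes\Q_p$ with $\Q_p^2$, we may subtract this form and assume that $\lambda$ \emph{vanishes on $\cP(\Z)$}. This makes $\lambda$ unique. It is therefore compatible with $\cP(a,a')\cong\cP(a',a)$ and $\cP(Za,a')\cong\cP(a,Za')$.

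On the group $\cP(\cdot,E')$ the form $d\lambda$ is invariant. Its pullback under $P\mapsto\langle P-P_0,E'\rangle$ is a differential $\omega_{E'}$ of the third kind with residue divisor $E'$. It is additive in $E'$, and $\omega_{\dv F}=dF/F$. For rational $E,E'$ we have
\begin{equation}\label{eq:int}
\int_E\omega_{E'}=\lambda\langle E,E'\rangle=\log i(E,E').
\end{equation}
Call $E$ \emph{tiny} if it is a sum of differences of points in common residue discs of the smooth locus. Then the left side of \eqref{eq:int} is computed by integrating power series termwise.

For a rational point $b$ write $\omega_b$ for $\omega_{b-\bar b}$. Then $\omega_b=\omega_b^0+(\alpha+\beta x)\,dx/y$, where
\[
\omega_b^0=\frac{y_b}{x-x_b}\frac{dx}y\quad(b\text{ finite}),\qquad \omega_A^0=-x^2\frac{dx}y .
\]
By \eqref{eq:int}, two independent tiny rational divisors give two linear equations that determine $\alpha$ and $\beta$. Put
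\[
\Delta_b=2y_b+(2r_0\beta-r_1\alpha)+(r_1\beta-2\alpha)x_b,\qquad \Delta_A=2\alpha-r_1\beta-2r_0 .
\]
We only use $b=A$ and points with $p$-integral $x_b$. On the disc of $b$ let $t$ be an integral parameter vanishing at $b$, with $dt=dx/y$ at $b$; for $A$ take $t=1/x$. The vector $e_b=(du/dt)(b)$ is $(1,x_b)$ in the first case and $(0,-1)$ in the second.

\subsection{The quadratic Chabauty function and its derivative}

\begin{lemma}
For any point $b$, the torsor $P\mapsto\cP(P-b,Z(P-\bar b))$ on $X$ has a unique section $s_b$ with $s_b(b)=1$. If $b$ is rational, then $\rho_b=\lambda\circ s_b$ vanishes on $X(\Q)$.
\end{lemma}

\begin{proof}
The degree of the torsor is a multiple of the trace of $Z$, so it is zero. Changing both signs and then swapping the arguments lifts the hyperelliptic involution to the torsor. At a Weierstrass point this lift is the value of an automorphism of $\cP(a,-Za)$ defined for all $a\in J$. That automorphism is a constant, and it is $1$ at $a=0$. So the torsor descends to $\mathbb P^1$, where it has degree zero and is trivial.

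Let $b$ be rational. On the smooth locus of $\cX$ the divisor of $s_b$ is a sum of whole fibres, and it misses $b$. It is therefore zero, and $s_b$ sends rational points into $\cP(\Z)$.
\end{proof}

The next lemma is the reason that $s_b$ never has to be computed.

\begin{lemma}\label{lem:der}
At $b$ we have $d\rho_b=\Delta_b\,dt$.
\end{lemma}

\begin{proof}
Consider the affine bundle over $X$ of all pairs $(b,\omega)$, where $\omega$ is a differential of the third kind with residue divisor $b-\bar b$. For finite $b$ this means
\[
\omega=\frac{q(x)}{x-x_b}\frac{dx}y,\qquad q=q_0+q_1x+q_2x^2,\qquad q(x_b)=y_b .
\]
We attach to $(b,\omega)$ two cotangent vectors at $b$, each depending regularly on the pair.

With $a=P-b$, the section $s_b$ takes values in $\cP(a,Za)\otimes\cP(Za,b-\bar b)$. The first factor is canonically trivial to first order at $a=0$. So $s_b$ maps the tangent line at $b$ to the Lie algebra of $\cP(\cdot,b-\bar b)$. The differential $\omega$ corresponds to an invariant form on this group, and we let $\psi$ be its pullback. For $\omega=\omega_b$ we get $\psi=d\rho_b(b)$.

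The second vector is $\psi'=(2q_0-r_1q_1+2r_0q_2)\,dx/y$. The bracket is the $\mathrm{SL}_2$-invariant pairing of $q$ with $x^2+r_1x+r_0$, so $\psi'$ is also regular at infinity. For $\omega=\omega_b$ we get $\psi'=\Delta_b\,dt$.

Adding a holomorphic $\eta$ to $\omega$ adds $(Z^*\eta)(b)$ to $\psi$. By \eqref{eq:Z} it adds the same to $\psi'$. Hence $\psi-\psi'$ depends only on $b$, and is a holomorphic differential on $X$. Both constructions are invariant under $(b,\omega)\mapsto(\bar b,-\omega)$. The involution negates every holomorphic differential, so $\psi=\psi'$.
\end{proof}

\subsection{Rational points in one residue disc}

Choose a section $\tau$ of $\cP$ over the formal completion of $(\cJ\times\cJ)_{\Z_p}$ at the origin, equal to $1$ on both axes. In each variable, $\lambda\circ\tau$ is additive up to the logarithm of an integral unit power series. Apply invariant derivations to these two identities. They show that each mixed second derivative of $\lambda\circ\tau$ is a constant plus an integral series. Integrating gives
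\begin{equation}\label{eq:tau}
\lambda(\tau(a,a'))=\Sigma(u(a),u(a'))+\varepsilon(a,a').
\end{equation}
Here $\Sigma$ is bilinear. The part of $\varepsilon$ of bidegree $(i,j)$ has coefficients in $(ij)^{-1}\Z_p$, and vanishes unless $i,j\ge1$ and $i+j\ge3$. The right side converges on $J^1\times J^1$ and satisfies the same functional equations as the left, so \eqref{eq:tau} holds there.

On $J^1\times J^1$ we have $\varepsilon\in p^2\Z_p$. For rational $a,a'$ the left side of \eqref{eq:tau} lies in $\log\Z_p^\times=2p\Z_p$. Hence $\Sigma$ has coefficients in $2p^{1-2m}\Z_p$.

For odd $p$ put
\[
S=p^{2m-1}\Sigma\bmod p,\qquad H(V)=S(V,ZV).
\]
Changing $\tau$ changes $\Sigma$ by an integral form, so $S$ does not depend on $\tau$. By the compatibilities of $\lambda$, the form $S$ is symmetric and $Z$ is self-adjoint for it.

Differentiating \eqref{eq:tau} at $a=0$ gives two more facts.
\begin{itemize}
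\item[(I)] On $\cP(\cdot,a')$ the invariant form $d\lambda-\Sigma(du,u(a'))$ is integral. This holds for $a'\in J^1$, and then for all $a'$ because $p\nmid\#\cJ(\F_p)$.
\item[(II)] For tiny $E$ we have $\omega_E\equiv\Sigma(du,u(E))\pmod p$. Indeed, modulo $p$ the group $\cP(\cdot,E)$ is $\cJ\times\mathbb G_m$, the form in (I) is $dz/z$, and $\langle\cdot,E\rangle$ is the section $z=1$.
\end{itemize}

\begin{proposition}\label{prop:disc}
Let $P$ be a rational point in the residue disc of $b$.
\begin{enumerate}
\item[(a)] Let $p$ be odd. Then $\sigma=t(P)/p^m$ is integral and $U(P)\equiv U(b)+\sigma e_b\pmod p$. Modulo $p$, the number $\sigma$ is a root of
\[
F_b(\sigma)=p^{m-1}\Delta_b\,\sigma+H(e_b)\,\sigma^2 .
\]
A simple root comes from at most one $P$. If $m\ge2$, then $F_b(\sigma)=H(U(b)+\sigma e_b)-H(U(b))$.
\item[(b)] Let $p=2$ and $m=1$. If $P\ne b$ and $2^k\mid t(P)$ with $k\ge2$, then $2^k\mid\Delta_b$.
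\end{enumerate}
\end{proposition}

\begin{proof}
With $a=P-b$, write $s_b=\tau(a,Za)\otimes\gamma(t)$. Then $\gamma$ is an integral formal curve through the origin of $G=\cP(\cdot,Z(b-\bar b))$. By (I) and Lemma~\ref{lem:der}, $\gamma^*d\lambda=\sum\xi_nt^n\,dt$ with $\xi_n\in p^{1-m}\Z_p$ and $\xi_0=\Delta_b$. Thus
\begin{equation}\label{eq:rho}
\rho_b=\sum_{n\ge0}\xi_n\frac{t^{n+1}}{n+1}+\Sigma(u(a),Zu(a))+\varepsilon(a,Za).
\end{equation}

(a) We have $u(a)\equiv te_b\pmod{pt}$, which gives the first two claims. After substituting $t=p^m\sigma$, the function $\rho_b/p$ is a restricted power series over $\Z_p$ with reduction $F_b$. Hensel's lemma gives the claim about simple roots. If $m\ge2$, then (I) gives $p^{m-1}\Delta_b\equiv2S(e_b,ZU(b))$, which is the last claim.

(b) Now $\Sigma$ and all $\xi_n$ are integral. Since $u$ is injective on $J^1$, the rational points of $J^1$ are dense in it. Hence $\lambda$ takes values in $4\Z_2$ on the points of $G(\Z_2)$ above $J^1$. Applied to $\gamma(2)$, this gives $\xi_0\equiv\xi_1\pmod2$.

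We may assume that $k$ is the valuation of $t=t(P)$. Then \eqref{eq:rho} gives $\xi_0t+\xi_1t^2/2\equiv0\pmod{2^{2k}}$. So $\xi_0$ is even, hence $\xi_1$ is even, and hence $2^k\mid\xi_0$.
\end{proof}

\subsection{The Mordell-Weil sieve}

Let $n$ be a power of $p$. Suppose the image of $J(\Q)$ in $\cJ(\F_\ell)/n$ is isomorphic to $(\Z/n)^2$. Then it is isomorphic to $J(\Q)/n$. So for $a\in J(\Q)$, the class of $a$ in $\cJ(\F_\ell)/n$ and the vector $U(a)\bmod n$ determine each other linearly. In particular,
\begin{equation}\label{eq:sieve}
P\equiv P'\pmod\ell\quad\Longrightarrow\quad U(P-P')\equiv0\pmod n .
\end{equation}
Surjectivity can often be seen by counting. By Riemann--Roch, the differences of $k$ smooth non-Weierstrass points, stable under the involution, give $k^2/2+1$ distinct classes.

Let $\ell\mid N$. Frobenius acts by $-1$ on the characters of the torus $\cJ_{\F_\ell}$. So, with the notation of \eqref{eq:nodes}, $\delta_i=\sqrt{g(e_i)}$ does not lie in $\F_\ell$. The function $z=x+y/((x-e_1)(x-e_2))$ identifies the smooth $\F_\ell$-points with $\mathbb P^1(\F_\ell)$, and sends $A$ to $\infty$. The map
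\[
P-A\longmapsto(z-e_1+\delta_1,\ z-e_2+\delta_2)
\]
induces an isomorphism $\cJ(\F_\ell)\cong(\F_{\ell^2}^\times/\F_\ell^\times)^2$. Discrete logarithms turn it into a map $\phi$ to $(\Z/(\ell+1))^2$. We write $\phi(P)$ for $\phi(P-A)$. The smooth points have images $(i,\pi(i))$ for $0\le i\le\ell$, with $\pi$ as in Table~\ref{tab:torus}.

\begin{table}[H]\footnotesize
\begin{tabular}{ccccccl}\toprule
$N$&$\ell$&$e_1,e_2$&$j^2$&$\delta_1,\delta_2$&base&$\pi(0),\dots,\pi(\ell)$\\\midrule
133&19&$2,3$&$-1$&$4j,4j$&$3+j$&$0,6,4,1,12,9,7,13,16,3,2,15,5,14,19,8,18,11,10,17$\\
221&17&$5,13$&$6$&$j,4j$&$1+j$&$0,8,1,17,6,12,3,9,16,14,7,15,11,13,10,5,2,4$\\
287&7&$0,6$&$-1$&$j,j$&$2+j$&$0,5,4,7,6,3,1,2$\\
299&13&$5,7$&$7$&$j,5j$&$1+j$&$0,9,11,13,8,12,6,3,1,4,7,5,2,10$\\\bottomrule
\end{tabular}
\caption{The smooth points of four bad fibres.}\label{tab:torus}
\end{table}

\section{The seven genus $2$ curves}\label{sec:seven}

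Let $P\in X(\Q)$. We replace $P$ by $\bar P$ when convenient. The divisors $E_1,E_2$, their classes and logarithms, and the numbers $\Delta_b$ are in Appendix~\ref{app}. The logarithms of the known points follow from these by linear algebra.

\subsection{Levels $213$, $177$ and $287$}

Table~\ref{tab:two} lists the $2$-adic logarithm modulo $8$ on one disc from each conjugate pair. It is computed with \eqref{eq:two}.

\begin{table}[H]\small
\begin{tabular}{c|cc|cc|ccc}\toprule
&\multicolumn{2}{c|}{$213$}&\multicolumn{2}{c|}{$177$}&\multicolumn{3}{c}{$133$}\\
$t\bmod8$&$A$&$B$&$A$&$B$&$A$&$B$&$C$\\\midrule
0&$(3,0)$&$(7,6)$&$(5,2)$&$(1,0)$&$(1,4)$&$(3,4)$&$(7,2)$\\
2&$(5,2)$&$(1,6)$&$(7,4)$&$(1,6)$&$(3,2)$&$(3,2)$&$(1,2)$\\
4&$(3,4)$&$(3,2)$&$(5,6)$&$(5,0)$&$(1,0)$&$(7,4)$&$(3,6)$\\
6&$(5,6)$&$(5,2)$&$(7,0)$&$(5,6)$&$(3,6)$&$(7,2)$&$(5,6)$\\\bottomrule
\end{tabular}
\caption{$u\bmod8$ on the disc of $b$, with $t=x-x_b$ or $t=1/x$.}\label{tab:two}
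\end{table}

For $N=213$ and $N=177$, the four smooth $\F_3$-points are the reductions of $A,\bar A,B,\bar B$. Their differences give $9$ of the $16$ elements of $\cJ(\F_3)\cong(\Z/4)^2$, so they generate it. Thus \eqref{eq:sieve} holds with $\ell=3$ and $n=4$.

\emph{Level $213$.} We have $P\equiv b\pmod3$ with $b=A$ or $B$, so $u(P)\equiv u(b)\pmod8$. By Table~\ref{tab:two}, $P\equiv b\pmod8$. Since $\Delta_A\equiv6$ and $\Delta_B\equiv4\pmod8$, Proposition~\ref{prop:disc}(b) gives $P=b$.

\emph{Level $177$.} For $p=3$ the polynomial $F_B$ is non-zero, and $B$ and $\bar C$ give two distinct roots. So that disc has no other rational point. If instead $P\equiv A\pmod3$, then $P\equiv A\pmod8$ as before. Since $\Delta_A\equiv6\pmod8$, we get $P=A$.

\emph{Level $287$.} Take $p=2$, $\ell=7$ and $n=8$. We have $\phi(B)=(3,7)$, and $\phi(E_1)=(1,3)$ and $\phi(E_2)=(5,4)$ form a basis. Hence $\phi=(3U_0+4U_1,\,U_0+3U_1)$ on $J(\Q)$.

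The point $P$ lies in the $2$-adic disc of $A$ or of $B$. As $1/x$, respectively $x+2$, runs through $0,2,\dots,14$ modulo $16$, the value of $\phi(P)$ is
\begin{align*}
A:&\quad(0,0),\ (3,6),\ (4,6),\ (3,0),\ (0,4),\ (3,2),\ (4,2),\ (3,4);\\
B:&\quad(3,7),\ (7,6),\ (1,1),\ (1,0),\ (7,3),\ (3,2),\ (5,5),\ (5,4).
\end{align*}
Only $(0,0)$, $(4,6)$ and $(3,7)$ occur in Table~\ref{tab:torus}. So $P\equiv A\pmod4$ or $P\equiv B\pmod{16}$. Since $\Delta_A\equiv6$ and $\Delta_B\equiv4\pmod 8$, we get $P=A$ or $P=B$.

\subsection{Level $205$}

The six known points map bijectively onto the smooth points modulo $3$, and also modulo $5$. Their differences give $19$ classes, so they generate the groups $\cJ(\F_3)$ and $\cJ(\F_5)$, of orders $25$ and $36$. The classes of $E_1,E_2$ for $p=3$ show that the first group has exponent $5$. So \eqref{eq:sieve} holds for $(\ell,n)=(3,5)$ and $(5,3)$.

Take $p=3$ and $v=x^3+x-1$. Then
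\[
\omega_{E_1-\bar E_1}=d\log\frac{y-v}{y+v}-4\omega_A+\omega_B-\omega_C\equiv x\frac{dx}y\pmod3 .
\]
By (II), $S(V,(0,1))=2V_1$. Self-adjointness of $Z$ then gives $H(V)=-V_0^2+V_0V_1+V_1^2$. Therefore
\[
F_A=\sigma+\sigma^2,\qquad F_B=-\sigma^2,\qquad F_C=\sigma^2 .
\]
Modulo $3$ we have $U(A)=(1,0)$, $U(B)=(1,2)$ and $U(C)=(0,1)$. So the six known points have distinct values of $U$, and by \eqref{eq:sieve} with $\ell=5$, $U(P)$ is one of them.

Say $P\equiv b\pmod3$ with $b\in\{A,B,C\}$. The root $\sigma=-1$ of $F_A$ would give $U(P)=(1,1)$, which is excluded. So $\sigma\equiv0$ in every case. For $b=A$ this root is simple, and $P=A$.

For $b=B$ or $C$, the equality $U(P)=U(b)$ forces $P\equiv b\pmod5$. Now take $p=5$. By \eqref{eq:sieve} with $\ell=3$, we again have $\sigma\equiv0$. This root is simple, because $\Delta_B\equiv4$ and $\Delta_C=14+5\alpha$ with $\alpha$ integral by (I). Hence $P=b$.

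\subsection{Level $133$}

Take $p=5$. Then $P$ lies in the disc of $A$, $B$ or $C$. Modulo $5$ the kernel of $Z$ is the line $V_0+V_1=0$, so $H(V)=\kappa(V_0+V_1)^2$ for some $\kappa$.

The point $D$ lies in the disc of $A$, with $\sigma=2$. Since $F_A=3\sigma+\kappa\sigma^2$, we get $\kappa=1$, and this disc contains only $A$ and $D$. Next, $F_B=3\sigma+\sigma^2$ and $F_C=2\sigma+4\sigma^2$ both have the simple roots $0$ and $2$. We have $U(B)=(4,0)$ and $U(C)=(0,3)$. So an unknown point $P$ satisfies
\[
U(P)\equiv(1,0)\equiv U(\bar B)\qquad\text{or}\qquad U(P)\equiv(2,0)\equiv U(2B-\bar B).
\]

Take $\ell=19$. The vectors $\phi(B)=(9,3)$ and $\phi(C)=(13,14)$ generate $(\Z/20)^2$, and $\phi(\bar B)=(18,10)$. Thus $\phi(P)\equiv(3,0)$ or $(0,1)\pmod5$. In Table~\ref{tab:torus} the second class does not occur, and the first occurs only for $\bar B$. So $P\equiv\bar B\pmod{19}$.

Finally take $p=2$. By \eqref{eq:sieve}, $u(\bar P)\equiv u(B)\pmod8$. Table~\ref{tab:two} gives $\bar P\equiv B\pmod8$. As $\Delta_B\equiv2\pmod 8$, we conclude that $\bar P=B$, a contradiction.

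\subsection{Level $221$}

Take $p=3$, for which $\#J(\F_3)=29$, and take $\ell=17$ and $n=9$. We have $\phi(\bar A)=(11,15)$, $\phi(B)=(10,7)$ and $\phi(C)=(13,13)$. Since $\phi(C-\bar C)=(15,11)$ is non-zero modulo $3$, and $3$ is inert in $\cO$, the class $C-\bar C$ generates $J(\Q)\otimes\Z_3$ over $\cO\otimes\Z_3$.

The point $C$ lies in the Weierstrass disc. Integrating in the parameter $y$ gives
\[
u(C)\equiv\frac{2y_C}{f'(1/2)}\,(1,\tfrac12)\equiv9\cdot(8,4)\pmod{81}.
\]
Hence $m=2$.

We next relate $\phi$ and $U$ through the action of $T$. It acts on $U$ by $(U_0,U_1)\mapsto(U_1-U_0,U_0)$. On the two characters that define $\phi$ it acts by an integer matrix. This matrix is symmetric, because the characters are orthonormal for the monodromy pairing, so its entries are $0$ or $\pm1$. The logarithmic derivatives of the characters are a common multiple of $(x+4)\,dx/y$ and $(4x-3)\,dx/y$. Applying $T$ to these forms shows that it acts by $(\phi_1,\phi_2)\mapsto(\phi_2,\phi_1-\phi_2)$. Comparing at $C-\bar C$ and $T(C-\bar C)$ gives
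\begin{equation}\label{eq:221}
U\equiv(4\phi_1+5\phi_2,\ 4\phi_2)\pmod9\qquad\text{on }J(\Q).
\end{equation}
Thus $U(A)\equiv(8,6)$ and $U(B)\equiv(2,7)$.

We have $i(C-\bar C,A-\bar A)=4$ and $i(C-\bar C,B-\bar B)=1$. Since $C\equiv\bar C\pmod9$, (I) and \eqref{eq:int} give $S(U(C),U(A))=1$ and $S(U(C),U(B))=0$. It follows that $H(V)=V_1(V_1-V_0)$. Up to the involution there are four discs.
\begin{itemize}
\item On the disc of $B$ we have $F_B=-\sigma$, so $P=B$.
\item On the Weierstrass disc $F_C\ne0$. Its two distinct roots belong to $C$ and $\bar C$.
\item On the disc of $A$ we have $U(P-A)\equiv(0,-\sigma)\pmod9$. By \eqref{eq:221}, $\phi_1(P)\equiv\phi_2(P)\pmod9$. Table~\ref{tab:torus} leaves $(0,0)$ and $(13,13)$, so $\sigma\equiv0$ or $2\pmod3$. Since $F_A=\sigma(\sigma-1)$, we get $P=A$.
\item The divisor $3x^2+x-1=0$, $y=x^3+2x^2-x-1$ has $u\equiv0\pmod9$. One of its points lies in the disc of $A$ and has $u\equiv(0,3)$. The other lies in the disc of $(1,1)$. So $u_0-u_1\equiv3\pmod9$ throughout that disc, and it contains no rational point.
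\end{itemize}

\subsection{Level $299$}

We use the divisors $Q_i$ of Appendix~\ref{app}. Up to the involution, $X(\F_7)$ consists of $A$, $B$, $P_0=(0,5)$, $P_4=(4,6)$ and $P_2=(2,1)$. The reductions of $Q_1$ and $Q_2$, and the cubic $y=x^3-2x^2+3x+2$, give the following relations modulo the canonical class:
\[
P_0\sim-2A-3B,\qquad P_4\sim-2A+3B,\qquad 2P_2\sim-4A-4B .
\]
The ten points give $51$ of the $81$ classes in $J(\F_7)$, so the differences of known points generate this group. The classes of $E_1,E_2$ for $p=7$ then show that it is $(\Z/9)^2$.

Take $p=3$. Modulo $9$ we have $U(A)=(8,6)$ and $U(B)=(2,2)$. If $P$ reduced to $P_0$, $P_4$, $P_2$ or a conjugate, then $U(P)$ would be $\pm(5,0)$, $\pm(8,3)$ or $\pm(7,2)$. Compare this with the three $3$-adic discs.
\begin{itemize}
\item On the disc of $B$ we have $U_0\equiv U_1\pmod3$.
\item On the Weierstrass disc, centred at a root $x_0\equiv-3\pmod9$ of $f$, we have $u_0\equiv y\pmod9$ and $u_1-x_0u_0\equiv2y^3/(3f'(x_0)^2)\pmod{27}$. So $U_1\equiv3U_0\pmod9$.
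\item On the disc of $A$ we have $U\equiv(8-6\sigma-6\sigma^2,\ 6-\sigma-3\sigma^2)\pmod9$.
\end{itemize}
The only match is $(8,3)$, on the last disc with $\sigma\equiv0\pmod3$. But $\Delta_A\equiv1\pmod3$ then forces $P=A$. So we may assume that $P\equiv A$ or $B\pmod7$.

Take $\ell=13$. The $2$-adic logarithm satisfies $u_0(B-A)\equiv2\pmod4$, so $B-A$ generates the simple $\cO$-module $J(\Q)/2$. Since $\phi(B)=(6,6)$ is even, $\phi$ is even on all of $J(\Q)$. Table~\ref{tab:torus} has exactly four even pairs, so $P$ is congruent to a known point modulo $13$. Also $\phi(B)$ has order $7$, and $7$ is inert in $\cO$, so \eqref{eq:sieve} holds with $n=7$.

Finally take $p=7$. Modulo $7$, $U(P)$ is now $\pm U(A)=\pm(4,2)$ or $\pm U(B)=\pm(4,0)$. On the disc of $B$ we have $U=(4,0)+\sigma(1,3)$, which forces $\sigma=0$. As $\Delta_B\equiv1$, we get $P=B$.

On the disc of $A$ the possibilities are $\sigma=0$ and $\sigma=2$. Put $G_i=(y-v_i)/(y+v_i)$, where $v_i$ is the cubic defining $Q_i$. Then
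\[
\omega_{E_2-\bar E_2}=18\omega_A-d\log(G_1^3G_3G_4)\equiv(6+5x)\frac{dx}y\pmod7 .
\]
By (II), $S(V,(2,1))=3V_0+6V_1$, so $H(V)=6V_0^2+2V_0V_1+5V_1^2$. Thus $F_A=3\sigma+5\sigma^2$, with the simple roots $0$ and $5$. Hence $P=A$. This proves part (a) of the Main Theorem.\qed

\section{Exceptional points}\label{sec:exc}

Let $N$ be any of the $39$ square-free levels, and let $x=h_1/h_2$ as before. The following is the classical Tate curve argument.

\begin{lemma}
Suppose that $h_1$ and $h_2$ have $\ell$-integral coefficients. If $P$ is a finite rational point and $\ell$ divides the denominator of $x(P)$, then $P$ or $\bar P$ is exceptional.
\end{lemma}

\begin{proof}
Since $1/x\in q+q^2\Z_\ell[[q]]$, there is a non-zero $q_0\in\ell\Z_\ell$ with $x(q_0)=x(P)$. The Tate curve with parameter $q_0$, together with $\mu_N$, therefore lies over $P$ or $\bar P$. Its $j$-invariant is not integral, so it has no complex multiplication.
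\end{proof}

The bases in \cite[\S3]{BGX} are integral, and \cite[Table~1]{BGX} has a point with non-integral $x$ at each of the $23$ levels
\begin{gather*}
73,\ 85,\ 93,\ 106,\ 115,\ 122,\ 129,\ 133,\ 134,\ 154,\ 158,\ 161,\\
165,\ 170,\ 177,\ 186,\ 206,\ 209,\ 221,\ 266,\ 285,\ 286,\ 299 .
\end{gather*}
The three levels missing from that table are as follows. The points appear in \cite{ACKP} and can be checked by substitution.
\[
\begin{array}{cll}
166&y^2=x^6-4x^4+10x^3-4x^2+1&(-1/3,\,10/27)\\
255&y^2=x^6-4x^5-12x^4+2x^3+8x^2-4x+1&(1/2,\,5/8)\\
330&y^2=x^6+8x^4+10x^3+20x^2+12x+9&(7/8,\,3497/512)
\end{array}
\]
For $166$ the $h_i$ are half the sum and difference of two integral forms, so they are $3$-integral. For $255$ and $330$ they are the coordinates of an oldform whose $q^2$-coefficient generates its coefficient ring $\Z[\sqrt2]$, so they are integral. The lemma thus covers $26$ levels.

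For the other six levels, $103$, $191$, $215$, $230$, $287$ and $357$, a non-CM point is exhibited in \cite[\S4]{BGX}. This proves part (b).\qed

\appendix
\section{Tiny divisors and the numbers $\Delta_b$}\label{app}

Write $[w;v]$ for the divisor $w(x)=0$, $y=v(x)$. For $N=299$ put $v_0=x^3-2x^2+x$ and
\begin{gather*}
Q_1=[3x^2-5x-7;\,v_0+5],\qquad Q_2=[x^2-3x+7;\,v_0+8x+5],\\
Q_3=[5x^3-7x^2-7;\,v_0-5],\qquad Q_4=[x^3-5x^2+6x+13;\,v_0+7],\\
Q_5=[165x^2+653x+283;\,-(53x^3+142x^2+109x+25)/13].
\end{gather*}

\subsection*{Classes}
We work modulo the canonical class. For a cubic $v$, the six points cut out by $y=v(x)$ sum to zero, and they are found by factoring $f-v^2$. The classes in Table~\ref{tab:div} follow from the cubics that define the divisors, together with these:
\[
\begin{array}{cll}
133&x^3-x+1&A\sim-B-4C\\
&3x^3-4x^2+x+1,\ \ x^3-3x^2+2x-1&D\sim4B+7C\\
177&x^3+3x-1,\ \ x^3-3x-1&C\sim3B-4A\\
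205&x^3+2x^2+3x-1&C\sim A-4B\\
299&v_0+1,\ \ 3x^3-2x^2-3x-1&Q_5\sim-12A-4B.
\end{array}
\]

\subsection*{Intersection numbers}
Let $x_b=r/s$ in lowest terms and $Y=s^3y_b$; for $A$ take $(r,s,Y)=(1,0,1)$. All the defining cubics satisfy $v\equiv h\pmod2$. In terms of binary forms,
\[
i([w;v],b)=\gcd\bigl(w(r,s),\,(v(r,s)-Y)/2\bigr).
\]
Two of the cubics have denominators, but these are prime to $w(r,s)$ in the cases used.

If $E$ contains $b$, then \eqref{eq:int} holds by passage to the limit, with the following conventions. We set $i(b,b)=1$ and $\int_b^P\omega_b=\log t_b(P)+o(1)$, where $t_b=(x-x_b)/(sy_b)$ and $t_A=1/x$. This is because $dt_b$ generates the cotangent lattice along $b$. The same applies to $\bar b$, with the opposite sign.

\subsection*{Integrals}
These are computed from the first terms of the expansion of $1/y$. For $p=2$, an integral series $\sum g_nt^n$ satisfies
\begin{equation}\label{eq:two}
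\int_0^t\sum g_nt^n\,dt\equiv
\begin{cases}g_0t+2g_1+8g_2+4g_3&\text{if }t\equiv2\pmod 4,\\ g_0t+g_1t^2/2&\text{if }4\mid t\end{cases}
\pmod{16}.
\end{equation}
For conjugate points in one disc we use the power sums of their parameters. No term beyond $t^8$ is needed.

Put $c_j=p^{-1}\bigl(\log i(E_j,b-\bar b)-\int_{E_j}\omega_b^0\bigr)$. Then \eqref{eq:int} becomes
\[
\alpha\,U_0(E_j)+\beta\,U_1(E_j)=c_j\qquad(j=1,2).
\]
For example, take $N=177$, $p=3$ and $b=B$. The divisor $E_1$ runs from $x=0$ to $x=3/2$, and $1/y=1+3x+\cdots$. So $U(E_1)\equiv(2,0)\pmod 3$ and $\int_{E_1}\omega_B^0\equiv\log(3/2)\pmod9$. The intersection number is $3$, so $c_1\equiv(\log2)/3\equiv2$ and $\alpha\equiv1\pmod 3$.

In Tables~\ref{tab:div} and~\ref{tab:delta}, the entries $U$, $c_j$, $\alpha$, $\beta$ and $\Delta_b$ are given modulo $8$ if $p=2$ and modulo $p$ otherwise. The one exception is $U$ for $(N,p)=(299,3)$, which is given modulo $9$.

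\begin{table}[H]\footnotesize
\begin{tabular}{cccllc}\toprule
$N$&$p$&$\#\cJ(\F_p)$&$E_1$, $E_2$&class&$U$\\\midrule
133&2&19&$D-C$&$4B+6C$&$(3,6)$\\
&&&$[6x^2-15x+8;\,5x^3-8x^2+x+1]-A-B$&$-3B+5C$&$(5,7)$\\
&5&31&$D-A$&$5B+11C$&$(0,3)$\\
&&&$[5x^2-21x+10;\,x^3-8x^2+x+1]-A-B$&$-2B+8C$&$(2,4)$\\\midrule
177&2&11&$[2x^2-x+2;\,x^3+x+1]-A-B$&$-4A-2B$&$(5,4)$\\
&&&$C-A$&$-5A+3B$&$(1,3)$\\
&3&16&$\bar C-B$&$4A-4B$&$(2,0)$\\
&&&$[6x^2-17x+18;\,-x^3+12x^2-23x+17]-\bar A-\bar B$&$4A+4B$&$(0,1)$\\\midrule
205&3&25&$[3x^2+x-1;\,x^3+x-1]-A-C$&$-5A+5B$&$(0,1)$\\
&&&$[2x^2+4x-3;\,-x^3-4x^2+3x+1]-B-\bar C$&$-10B$&$(2,1)$\\
&5&36&$[x^2-x-1;\,x^3+x+3]-2\bar C$&$-12B$&$(4,0)$\\
&&&$[45x^2-54x+10;\,-x^3-(30x^2-7x+1)/9]-\bar A-B$&$6A-6B$&$(3,1)$\\\midrule
213&2&11&$[2x^2-x+1;\,x^3+x+1]-A-\bar B$&$-5A+B$&$(4,3)$\\
&&&$[x^2+3;\,x^3+3x-3]-2B$&$-2A-4B$&$(7,4)$\\\midrule
287&2&11&$[2x^2-5x+4;\,x^3-2x^2-x+5]-A-B$&$-4A-2B$&$(3,0)$\\
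&&&$[x^2-2x+2;\,x^3-2x^2+3x+1]-2B$&not needed&$(3,3)$\\\midrule
299&3&19&$Q_1-A-\bar B$&$-5A+B$&$(7,8)$\\
&&&$Q_5-A-B$&$-13A-5B$&$(3,2)$\\
&7&81&$\bar Q_3-3Q_2+3B$&$9A+9B$&$(2,4)$\\
&&&$\bar Q_3+\bar Q_4-3Q_1$&$18A$&$(2,1)$\\\bottomrule
\end{tabular}
\caption{Tiny rational divisors. For the class of $E_2$ one also uses the cubics $x^3-3x+1$ and $-x^3+6x^2-6x-1$ when $(N,p)=(177,3)$, and $x^3+1$ when $(N,p)=(205,3)$.}\label{tab:div}
\end{table}

\begin{table}[H]\small
\begin{tabular}{ccclccc}\toprule
$N$&$p$&$b$&$i(E_1,b-\bar b),\ i(E_2,b-\bar b)$&$(c_1,c_2)$&$(\alpha,\beta)$&$\Delta_b$\\\midrule
133&2&$B$&$1/3,\ 8$&$(0,4)$&$(0,4)$&2\\
&5&$A$&$5,\ 5$&$(3,1)$&$(1,1)$&3\\
&&$B$&$1/3,\ 10$&$(1,1)$&$(4,2)$&3\\
&&$C$&$2,\ 3/2$&$(2,4)$&$(4,4)$&2\\\midrule
177&2&$A$&$2,\ 2$&$(3,1)$&$(7,6)$&6\\
&3&$B$&$3,\ 2/9$&$(2,1)$&$(1,1)$&1\\\midrule
205&3&$A$&$3,\ 1/2$&$(1,2)$&$(2,1)$&1\\
&&$B$&$1/2,\ 6$&$(1,1)$&$(0,1)$&0\\
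&&$C$&$63,\ 1/42$&$(0,1)$&$(2,0)$&0\\
&5&$B$&$4,\ 5/2$&$(3,1)$&$(2,0)$&4\\\midrule
213&2&$A$&$2,\ 1$&$(6,5)$&$(3,6)$&6\\
&&$B$&$1/2,\ 4$&$(7,1)$&$(3,1)$&4\\\midrule
287&2&$A$&$2,\ 1$&$(3,1)$&$(1,2)$&6\\
&&$B$&$198,\ 162/5$&$(2,2)$&$(6,0)$&4\\\midrule
299&3&$A$&$6,\ 33/10$&$(1,0)$&$(1,0)$&1\\
&7&$A$&$8/5,\ 1/135$&$(3,6)$&$(0,6)$&3\\
&&$B$&$1/5145,\ 69\cdot5^5$&$(0,5)$&$(1,3)$&1\\\bottomrule
\end{tabular}
\caption{The differentials $\omega_b$ and the derivatives $\Delta_b$.}\label{tab:delta}
\end{table}

\end{document}
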